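\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Qf}{\mathfrak{Q}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_k}
\newcommand{\glh}{\widehat{\mathfrak{gl}}_k}
\newcommand{\ve}{\varepsilon}
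\newcommand{\qsf}{\mathsf{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\Ebf}{\boldsymbol{E}}
\newcommand{\vac}{|0\rangle}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Ext vertex operators on ALE spaces]{Ext vertex operators on ALE spaces\\
via symmetric products of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedrini, Sala and Szabo showed that the Ext operator on moduli spaces of rank
one framed sheaves on the $A_{k-1}$ ALE space factors into a Heisenberg
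exponential and a primary field of $\slh$. We give a short proof that does not
assume the Carlsson--Okounkov formula. On $\PP^1\times\PP^1$, the matrix
elements of the Ext operator between coherent states are integrals over
products of projective spaces, and one binomial identity evaluates them.
Interpolation in the degree of the line bundle then isolates the contribution
of a single fixed point. The AGT relations for abelian quiver gauge theories
follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

\subsection{AGT relations and Ext operators}

The correspondence of Alday, Gaiotto and Tachikawa \cite{AGT} identifies
instanton partition functions of $\Ncal=2$ gauge theories with conformal
blocks. Bifundamental matter enters through the Euler class of an Ext bundle on
a product of two moduli spaces. The mathematical problem is to recognize the
operator defined by this class as a vertex operator.

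For gauge group $U(1)$ on $\C^2$ this was done by Carlsson and Okounkov
\cite{CO}. For the minimal resolution $X_k$ of $\C^2/\Z_k$ it is the main
theorem of Pedrini, Sala and Szabo \cite[Section 7.2]{PSS}. Their proof combines
a fixed point formula from \cite{BPSS}, the Carlsson--Okounkov theorem on each
of the $k$ toric charts, and a computation with Virasoro modes which occupies an
appendix.

Most of the difficulty lies in the Carlsson--Okounkov theorem. Its proof in
\cite[Section 3]{CO} compares $\C^2$ with $\PP^1\times\PP^1$ and runs an
induction on the lengths of two partitions. The base cases require Lehn's
formula for Chern classes of tautological bundles \cite{Lehn}, the
identification of fixed point classes with Jack polynomials, and the arm and leg
formula for the weights of the Ext bundle. Other approaches use the
Macdonald--Mehta--Cherednik identity \cite{CNO}, recursions among Nekrasov
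factors \cite{KMZ}, or the shuffle algebra \cite{Neg}. The proof given here uses
none of these tools.

\subsection{Summary of results}

Let $\W=\bigoplus_{\vec u\in\Z^{k-1}}\W_{\vec u}$ be the localized equivariant
cohomology of the moduli spaces of rank one framed sheaves for $X_k$, graded by
the first Chern class $\vec u$. It is a level one module for
$\glh=\hf\oplus\slh$. Let $\V_\mu(\vec x,z)$ be the Ext operator of mass $\mu$,
let $C$ be the Cartan matrix of type $A_{k-1}$, and put
$\kappa=\sqrt{-k\,\ve_1\ve_2}$. We prove the theorem of \cite{PSS} for all
$k\geq2$, all holonomies at infinity and all values of the parameters, which we
treat as indeterminates.

\begin{theorem*}[Theorem \ref{thm:main}]
With $\vec v_{21}=C^{-1}(\vec u_2-\vec u_1)$, one has
\[
\V_\mu(\vec x,z)=
\V_{-\frac{\mu}{\kappa},\,\frac{\mu+\ve_1+\ve_2}{\kappa}}(z)\otimes
\sum_{\vec u_1,\vec u_2}\bar\V_\mu(\vec v_{21},\vec x,z)\big|_{\W_{\vec u_1}}\ .
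\]
The first factor is a bosonic exponential for $\hf$. The operator $\bar\V_\mu$,
given explicitly in \eqref{eq:Vbar}, is a primary field of dimension
$\frac12\,\vec v_{21}\cdot C\vec v_{21}$ for the Virasoro algebra of $\slh$.
\end{theorem*}

The heart of the proof has two steps. First we test the Ext operator of
$\PP^1\times\PP^1$ on subschemes lying on disjoint horizontal lines and on
disjoint vertical lines. These are parametrized by products of projective
spaces, so all matrix elements can be computed at once
(Proposition \ref{prop:quadric}). Second, localization writes the answer as a
product of three series attached to $\C^2$. This identity is polynomial in the
bidegree of the line bundle, and a suitable non-integral bidegree makes two of
the three series equal to $1$. The remaining series determines the Ext operator
of $\C^2$.

The closest earlier argument is that of \cite{CO}. From it we borrow the
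factorization over fixed points and the idea of pairing the two rulings of
$\PP^1\times\PP^1$. Integration over symmetric products of $\PP^1$ is a standard
device, see e.g.\ \cite[Section 2]{OP}, and the primary field property of
lattice vertex operators is classical \cite{FK}. Our contribution consists of
the two steps above, which replace the induction of \cite{CO} together with all
of its base cases.

Apart from localization, we quote the following foundational results: the
Grojnowski--Nakajima description of the Heisenberg action
(Section \ref{sec:heis}), the identification of the moduli spaces with Hilbert
schemes, and the Frenkel--Kac construction (Section \ref{sec:moduli}). None of
them involves the Ext operator.

\subsection{Outline}

Section \ref{sec:prelim} fixes conventions for Hilbert schemes.
Section \ref{sec:toric} carries out the two steps just described. In
Section \ref{sec:ALE} we prove the main theorem, and in Section \ref{sec:gauge}
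we deduce the AGT relations.

\section{Hilbert schemes and Heisenberg algebras}\label{sec:prelim}

\subsection{Equivariant cohomology}

Let $S$ be one of the surfaces $\C^2$, $\PP^1\times\PP^1$, $X_k$, with its
action of $T=(\C^*)^2$. The tangent weights at the origin of $\C^2$ are
$\ve_1,\ve_2$. A further torus $T_\mu=\C^*$ acts trivially on all spaces, and
$\Ocal(\mu)$ is the trivial line bundle of weight $\mu$. Cohomology is
$T\times T_\mu$-equivariant, with scalars extended to
$\F=\C(\ve_1,\ve_2,\mu)(\kappa)$.

The Hilbert scheme $S^{[n]}$ of $n$ points has finitely many fixed points, and
integrals are defined by localization. On $\HH_S=\bigoplus_n H^*(S^{[n]})$ we
use the nondegenerate form
\[
\langle A,B\rangle=(-1)^n\int_{S^{[n]}}A\cup B\ ,\qquad A,B\in H^*(S^{[n]})\ ,
\]
with different summands orthogonal. The unit of $H^*(S^{[0]})$ is denoted
$\vac$.

\subsection{Heisenberg algebra}\label{sec:heis}

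For $m>0$ consider Nakajima's correspondence in
$S^{[n+m]}\times S\times S^{[n]}$. It consists of the triples $(Z,p,Z')$ such
that $Z'\subset Z$ and $\Ical_{Z'}/\Ical_Z$ is supported at $p$. For
$\eta\in H^*(S)$, let $\pf_{-m}(\eta)$ be $(-1)^m$ times the operator it defines
when $\eta$ is inserted on the middle factor. Let $\pf_m(\eta)$ be the adjoint
of $\pf_{-m}(\eta)$, and set
\[
\varphi_-^\eta(z)=\sum_{m>0}\frac{z^m}{m}\,\pf_{-m}(\eta)\ ,\qquad
\varphi_+^\eta(z)=\sum_{m>0}\frac{z^{-m}}{m}\,\pf_{m}(\eta)\ .
\]
We use two results of Grojnowski \cite{Gro} and Nakajima \cite{Nak}.

\begin{itemize}
\item[(N1)] One has
$[\pf_m(\eta),\pf_n(\eta')]=m\,\delta_{m,-n}\,\langle\eta,\eta'\rangle$, and
$\HH_S$ is the Fock space generated by $\vac$. See \cite[Chapters 8, 9]{Nak},
and \cite[Section 2]{Nak2} for the equivariant version.
\item[(N2)] Let $D\subset S$ be a smooth projective curve. The operators
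$\pf_{-m}([D])$ act on middle-dimensional cycles of subschemes supported on $D$,
and as an identity of such cycles
\[
\exp\big(-\varphi_-^{[D]}(s)\big)\vac=\sum_{m\geq0}s^m\,\big[D^{[m]}\big]\ .
\]
See \cite[Section 9.3]{Nak} or \cite[Section 4]{NakJ}. We need this only
non-equivariantly, for a fibre of $\PP^1\times\PP^1$.
\end{itemize}

For a finite list of variables $\bs=(s_1,s_2,\dots)$ define the \emph{coherent
state}
\[
|\eta;\bs\rangle=\prod_i\exp\big(-\varphi^\eta_-(s_i)\big)\vac\ .
\]

\begin{lemma}\label{lem:coherent}
For $\eta,\eta',\theta,\theta'\in H^*(S)$,
\[
\Big\langle e^{-\varphi_-^{\theta'}(1)}\,e^{\varphi_+^{\theta}(1)}
|\eta;\bs\rangle\,,\,|\eta';\bt\rangle\Big\rangle
=\prod_i(1-s_i)^{-\int\theta\eta}\ \prod_j(1-t_j)^{\int\theta'\eta'}\
\prod_{i,j}(1-s_it_j)^{\int\eta\eta'}\ .
\]
If $S=\C^2$ and $\eta\neq0$, the coefficients of the states $|\eta;\bs\rangle$,
for lists $\bs$ of all lengths, span $\HH_S$.
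\end{lemma}

\begin{proof}
By (N1), $e^{\varphi_+^\theta(w)}$ multiplies $|\eta;\bs\rangle$ by
$\prod_i(1-s_i/w)^{-\int\theta\eta}$. The adjoint of $\varphi_-^\theta(w)$ is
$\varphi_+^\theta(1/w)$, and the formula follows.

Next, $|\eta;\bs\rangle$ is a sum over partitions $\lambda$ of the vectors
$\prod_a\pf_{-\lambda_a}(\eta)\vac$, each multiplied by a nonzero constant and
by the power sum $p_\lambda(\bs)$. Power sums of a given degree are linearly
independent when there are enough variables. For $S=\C^2$ the vectors span
$\HH_S$ by (N1), since $H^*(\C^2)=\F\,\eta$.
\end{proof}

\subsection{Ext classes}

Write $\chi(\,\cdot\,,\,\cdot\,)=\sum_i(-1)^i\Ext^i(\,\cdot\,,\,\cdot\,)$, taken
along the surface when the arguments vary in families. Let $L$ be an equivariant
line bundle on $S$, and let $Z_1,Z_2$ be the universal subschemes over
$S^{[n_1]}\times S^{[n_2]}$. The K-theory class
\begin{equation}\label{eq:EL}
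E_L=\chi(\Ocal_{Z_1},L)+\chi(\Ocal,\Ocal_{Z_2}\otimes L)
-\chi(\Ocal_{Z_1},\Ocal_{Z_2}\otimes L)
\end{equation}
has rank $n_1+n_2$. Define an operator $W_S(L,z)$ on $\HH_S$ by
\begin{equation}\label{eq:W}
\big\langle W_S(L,z)A_1,A_2\big\rangle=(-1)^{n_2}\,z^{n_2-n_1}
\int_{S^{[n_1]}\times S^{[n_2]}}c_{n_1+n_2}(E_L)\cup(A_1\times A_2)
\end{equation}
for $A_i\in H^*(S^{[n_i]})$.

\begin{lemma}\label{lem:weights}
Let $S=\C^2$ and $L=\Ocal(\mu)$. The fibre of $E_L$ at a fixed point is a
genuine representation, so $c_{n_1+n_2}(E_L)$ restricts to the product of its
weights. It contains the weight $\mu$ if $n_1=0<n_2$, and the weight
$\mu+\ve_1+\ve_2$ if $n_2=0<n_1$.
\end{lemma}

\begin{proof}
Let $I_1,I_2\subset R=\C[x,y]$ be the two ideals. Weight by weight, the fibre is
$\chi(R,R)-\chi(I_1,I_2)$, twisted by $\mu$. We have
$\Hom(I_1,I_2)\subset\Hom(I_1,R)=R$. Also $\Ext^2(I_1,I_2)=0$, because $I_1$ has
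projective dimension at most one. So the fibre is the twist of
$R/\Hom(I_1,I_2)\oplus\Ext^1(I_1,I_2)$.

For $n_1=0$ the fibre is $H^0(\Ocal_{Z_2}\otimes L)$. For $n_2=0$ it is dual to
$H^0(\Ocal_{Z_1}\otimes L^{-1}\otimes K_S)$, by Serre duality. In each case the
constant function gives the stated weight.
\end{proof}

\subsection{Locality}

Let $U_1,\dots,U_N\subset S$ be disjoint analytic open sets. The subschemes
contained in their union form the open subset $\prod_i\coprod_nU_i^{[n]}$ of
$\coprod_nS^{[n]}$. Over it, Nakajima's correspondence alters only the factor
containing the point $p$. Moreover $E_L$ is the sum of the classes of the
factors, since sheaves with disjoint supports have no Ext groups. We use this
observation twice.

First take small balls around the fixed points $p\in S^T$, invariant under the
compact torus. By the localization theorem, restriction gives an isometry
\begin{equation}\label{eq:local}
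\HH_S=\bigotimes_{p}\HH_{T_pS}\ ,\quad\text{with}\quad
\pf_m(\eta)=\sum_p\pf_m(\eta|_p)\ ,\quad
W_S(L,z)=\bigotimes_pW_{T_pS}(L|_p,z)\ .
\end{equation}
The last equality uses Lemma \ref{lem:weights}. That lemma also shows that
$c_{n_1+n_2}(E_L)$ is the Euler class $\eu(E_L)$ on each of our surfaces.

Second, take tubular neighbourhoods of pairwise disjoint smooth projective
curves $\Lambda_1,\Lambda_2,\dots$ in one homology class $\eta$. Applying (N2)
to each curve gives, in non-equivariant cohomology,
\begin{equation}\label{eq:sym}
|\eta;\bs\rangle=\sum_{m_1,m_2,\ldots\geq0}s_1^{m_1}s_2^{m_2}\cdots\,
\big[\Lambda_1^{[m_1]}\times\Lambda_2^{[m_2]}\times\cdots\big]\ .
\end{equation}

\section{Vertex operators on toric surfaces}\label{sec:toric}

\subsection{An integral on $\PP^1\times\PP^1$}

Let $S=\PP^1\times\PP^1$, with the two invariant lines
$\Lambda=\PP^1\times\{0\}$ and $\Lambda'=\{0\}\times\PP^1$.

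\begin{proposition}\label{prop:quadric}
If $L$ has degree $a$ on $\Lambda$ and degree $b$ on $\Lambda'$, then
\[
\big\langle W_S(L,1)\,|[\Lambda];\bs\rangle\,,\,|[\Lambda'];\bt\rangle\big\rangle
=\prod_i(1-s_i)^{-a-2}\ \prod_j(1-t_j)^{b}\ \prod_{i,j}(1-s_it_j)\ .
\]
\end{proposition}

\begin{proof}
Consider the coefficient of $\prod_is_i^{m_i}\prod_jt_j^{m'_j}$ on the left, and
put $n_1=\sum m_i$, $n_2=\sum m_j'$. It is the integral over the compact variety
$S^{[n_1]}\times S^{[n_2]}$ of a class whose degree equals the dimension. Hence
it is a number, and we may compute it non-equivariantly.

Choose distinct horizontal lines $\Lambda_i$ and distinct vertical lines
$\Lambda'_j$. By \eqref{eq:sym} the coefficient is
$(-1)^{n_2}\int_Pc(E_L)$, where $c$ is the total Chern class and
\[
P=\prod_i\Lambda_i^{[m_i]}\times\prod_j\Lambda_j'^{\,[m'_j]}
=\prod_i\PP^{m_i}\times\prod_j\PP^{m'_j}\ .
\]
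Let $\sigma_i$ be the hyperplane class of $\PP^{m_i}$, and let $\tau_j$ be
\emph{minus} the hyperplane class of $\PP^{m'_j}$. Then $(-1)^{n_2}\int_P$
extracts the coefficient of $\prod\sigma_i^{m_i}\prod\tau_j^{m'_j}$.

Write $e^\sigma$ for the line bundle with first Chern class $\sigma$. The
universal divisor in $\PP^m\times\PP^1$ has bidegree $(1,m)$, so on $P\times S$
\[
\Ocal_{Z_1}=\sum_i\big(\Ocal_{\Lambda_i}-e^{-\sigma_i}\,
\Ocal_{\Lambda_i}(-m_i)\big)\ ,\qquad
\Ocal_{Z_2}=\sum_j\big(\Ocal_{\Lambda'_j}-e^{\tau_j}\,
\Ocal_{\Lambda'_j}(-m'_j)\big)\ .
\]
For all integers $d,d'$, Riemann--Roch on $S$ gives
\begin{gather*}
\chi(\Ocal_{\Lambda_i}(d),L)=d-a-1\ ,\qquad
\chi(\Ocal,\Ocal_{\Lambda'_j}(d')\otimes L)=d'+b+1\ ,\\
\chi(\Ocal_{\Lambda_i}(d),\Ocal_{\Lambda'_j}(d')\otimes L)
=-\Lambda_i\cdot\Lambda'_j=-1\ .
\end{gather*}
Substituting in \eqref{eq:EL}, we find that up to trivial summands
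\[
E_L\big|_P=\sum_i(m_i+a+1)\,e^{\sigma_i}+\sum_j(m'_j-b-1)\,e^{\tau_j}
+\sum_{i,j}(1-e^{\sigma_i})(1-e^{\tau_j})\ .
\]
The total Chern class of $(1-e^\sigma)(1-e^\tau)$ is
$\frac{1+\sigma+\tau}{(1+\sigma)(1+\tau)}
=1-\frac{\sigma}{1+\sigma}\,\frac{\tau}{1+\tau}$. Therefore
\[
c(E_L)\big|_P=\prod_i(1+\sigma_i)^{m_i+a+1}\ \prod_j(1+\tau_j)^{m'_j-b-1}\
\prod_{i,j}\Big(1-\frac{\sigma_i}{1+\sigma_i}\,\frac{\tau_j}{1+\tau_j}\Big)\ .
\]
For any power series $f$ and any integer $d$ there is an equality of
coefficients
\[
[\sigma^m]\ (1+\sigma)^{m+d-1}f\Big(\frac{\sigma}{1+\sigma}\Big)
=[s^m]\ (1-s)^{-d}f(s)\ .
\]
Indeed, for $f(s)=s^l$ both sides equal $\binom{m-l+d-1}{m-l}$ if $l\leq m$, and
both vanish if $l>m$. Apply this to each $\sigma_i$ with $d=a+2$, and to each
$\tau_j$ with $d=-b$.
\end{proof}

\subsection{The Carlsson--Okounkov formula}

We can now prove the case of \cite[Theorem 1]{CO} that we need.

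\begin{theorem}\label{thm:CO}
For $S=\C^2$, $\PP^1\times\PP^1$ or $X_k$, and any equivariant line bundle $L$,
\[
W_S(L,z)=\exp\big(-\varphi_-^{c_1(L)}(z)\big)\,
\exp\big(\varphi_+^{c_1(L)-c_1(K_S)}(z)\big)\ .
\]
\end{theorem}

\begin{proof}
Both sides factor over the fixed points by \eqref{eq:local}, and on both sides
$z$ only records $n_2-n_1$. So it suffices to treat $S=\C^2$, $L=\Ocal(\mu)$ and
$z=1$. The two coordinate axes have classes $\ve_2$ and $\ve_1$. Put
\[
F(\bs,\bt;\ve_1,\ve_2,\mu)=\big\langle W_{\C^2}(\Ocal(\mu),1)\,
|\ve_2;\bs\rangle\,,\,|\ve_1;\bt\rangle\big\rangle\ .
\]
The coefficients of this series lie in $\C(\ve_1,\ve_2)[\mu]$. By
Lemma \ref{lem:weights},
\begin{equation}\label{eq:trivial}
F(\bs,0;\ve_1,\ve_2,-\ve_1-\ve_2)=1\qquad\text{and}\qquad
F(0,\bt;\ve_1,\ve_2,0)=1\ .
\end{equation}

Now apply \eqref{eq:local} to Proposition \ref{prop:quadric}, with $L$ of weight
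$\mu$ at $(0,0)$. The data at the fixed points are as follows.
\[
\begin{array}{c|c|c|c|c}
p&T_pS&c_1(L)|_p&[\Lambda]|_p&[\Lambda']|_p\\ \hline
(0,0)&\ve_1,\ \ve_2&\mu&\ve_2&\ve_1\\
(\infty,0)&-\ve_1,\ \ve_2&\mu-a\ve_1&\ve_2&0\\
(0,\infty)&\ve_1,\ -\ve_2&\mu-b\ve_2&0&\ve_1
\end{array}
\]
The point $(\infty,\infty)$ lies on neither line and contributes $1$. Hence
\begin{multline}\label{eq:three}
F(\bs,\bt;\ve_1,\ve_2,\mu)\ F(\bs,0;-\ve_1,\ve_2,\mu-a\ve_1)\
F(0,\bt;\ve_1,-\ve_2,\mu-b\ve_2)\\
=\prod_i(1-s_i)^{-a-2}\ \prod_j(1-t_j)^{b}\ \prod_{i,j}(1-s_it_j)
\end{multline}
for all $(a,b)\in\Z^2$. Each coefficient on either side is a polynomial in
$a,b$ over $\F$, so \eqref{eq:three} holds for all $a,b\in\F$. Take
\[
a=\frac{\mu-\ve_1+\ve_2}{\ve_1}\ ,\qquad b=\frac{\mu}{\ve_2}\ .
\]
By \eqref{eq:trivial} the second and third factors on the left become $1$, and
we obtain
\[
F(\bs,\bt;\ve_1,\ve_2,\mu)=\prod_i(1-s_i)^{-(\mu+\ve_1+\ve_2)/\ve_1}\
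\prod_j(1-t_j)^{\mu/\ve_2}\ \prod_{i,j}(1-s_it_j)\ .
\]
Since $\int_{\C^2}1=1/(\ve_1\ve_2)$, this is the formula of
Lemma \ref{lem:coherent} for $\eta=\ve_2$, $\eta'=\ve_1$, $\theta'=\mu=c_1(L)$
and $\theta=\mu+\ve_1+\ve_2=c_1(L)-c_1(K_S)$. The two operators thus have the
same matrix elements between coherent states. The coefficients of these states
span $\HH_{\C^2}$, so the operators are equal.
\end{proof}

\section{Chiral vertex operators for $\glh$}\label{sec:ALE}

\subsection{Framed sheaves and level one representations}\label{sec:moduli}

The surface $X_k$ has fixed points $p_1,\dots,p_k$, with tangent weights
\[
\ve_1^{(i)}=(k-i+1)\,\ve_1-(i-1)\,\ve_2\ ,\qquad
\ve_2^{(i)}=-(k-i)\,\ve_1+i\,\ve_2\ .
\]
In particular $c_1(K_{X_k})=-(\ve_1+\ve_2)$. Let
$\gamma_1,\dots,\gamma_{k-1}\in H^*(X_k)$ be the classes of the exceptional
curves. These curves are compact with intersection matrix $-C$, and
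$\int_{X_k}1=\frac1k\int_{\C^2}1$. Thus
\[
\langle\gamma_i,\gamma_l\rangle=C_{il}\ ,\qquad\langle1,\gamma_i\rangle=0\ ,
\qquad\langle1,1\rangle=\kappa^{-2}\ .
\]
So the $\gamma_i$ span a root lattice $\Qf$ of type $A_{k-1}$, and together with
$1$ they form a basis of $H^*(X_k)$. For $m\neq0$ and $\eta\in\Qf\otimes\C$ put
\[
\pf_m=\pf_m(\kappa\cdot1)\ ,\qquad\qf_m^\eta=\pf_m(\eta)\ .
\]
The $\pf_m$ generate a Heisenberg algebra $\hf$ which commutes with the
$\qf_m^\eta$. By (N1), $\HH_{X_k}=\Fcal\otimes\Fcal_\Qf$ is the product of the
corresponding Fock spaces. For $\alpha,\beta\in\F$ define
\[
\V^\eta_{\alpha,\beta}(z)=\exp\big(\alpha\,\varphi^\eta_-(z)\big)
\exp\big(\beta\,\varphi^\eta_+(z)\big)\ ,\qquad
\V_{\alpha,\beta}(z)=\V^{\kappa\cdot1}_{\alpha,\beta}(z)\ .
\]

To $\vec u\in\Z^{k-1}$ we attach
\[
\vec v=C^{-1}\vec u\ ,\qquad\lambda_{\vec u}=\sum_iv_i\,\gamma_i\ ,\qquad
\Delta_{\vec u}=\tfrac12\langle\lambda_{\vec u},\lambda_{\vec u}\rangle\ .
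\]
The $\lambda_{\vec u}$ run over the weight lattice. Let
$\omega_1,\dots,\omega_{k-1}$ be the fundamental weights, let $\omega_0=0$, and
let $\Uf_j$ be the set of $\vec u$ with $\lambda_{\vec u}\in\Qf+\omega_j$.

The geometric setting is that of \cite[Sections 3, 4]{BPSS}. There is a
projective toric orbifold $\Xscr_k=X_k\sqcup\Dscr_\infty$, with line bundles
$\Rcal^{\vec u}$ depending multiplicatively on $\vec u$. As in \cite{PSS}, they
are linearized so that $c_1(\Rcal^{\vec u}|_{X_k})=-\lambda_{\vec u}$. Let
$\Mcal(\vec u,n)$ be the moduli space of rank one sheaves framed along
$\Dscr_\infty$, with determinant $\Rcal^{\vec u}$ and second Chern class $n$.
Its holonomy at infinity is the index $j$ with $\vec u\in\Uf_j$, which we omit
from the notation. By \cite[Proposition 4.16]{BPSS}, the map
\begin{equation}\label{eq:moduli}
X_k^{[n]}\longrightarrow\Mcal(\vec u,n)\ ,\qquad
Z\longmapsto\Ical_Z\otimes\Rcal^{\vec u}
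\end{equation}
is an isomorphism of fine moduli spaces. It is $T$-equivariant. Hence
\[
\W_{\vec u}:=\bigoplus_nH^*(\Mcal(\vec u,n))=\HH_{X_k}\otimes[\lambda_{\vec u}]\ ,
\]
where $[\lambda]$ denotes a basis vector of the group algebra of the weight
lattice. Put $\W_j=\bigoplus_{\vec u\in\Uf_j}\W_{\vec u}$ and
$\W=\bigoplus_j\W_j$, with the form induced from $\HH_{X_k}$ and orthogonal
summands. Let $\qf_0^\eta$ act on $\W_{\vec u}$ by the scalar
$\langle\eta,\lambda_{\vec u}\rangle$.

The Frenkel--Kac theorem \cite{FK} extends the operators $\qf_m^\eta$ on
$\Fcal_\Qf\otimes\F[\Qf+\omega_j]$ to an action of $\slh$, and identifies this
module with the irreducible level one module $\Vcal(\widehat\omega_j)$. So
$\W_j=\Fcal\otimes\Vcal(\widehat\omega_j)$ is the $j$-th dominant representation
of $\glh$. Let $\{\eta_a\}$ be an orthonormal basis of $\Qf\otimes\mathbb R$,
and let $\vartheta(m)=1,\frac12,0$ for $m>0$, $m=0$, $m<0$ respectively. The
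Virasoro operators of $\slh$ are the normally ordered sums
\begin{equation}\label{eq:Ln}
L_n^{\slh}=\sum_a\ \sum_{m\in\Z}\vartheta(2m-n)\,
\qf_{n-m}^{\eta_a}\,\qf_m^{\eta_a}\ .
\end{equation}

\subsection{Ext bundles}

Let $\Ecal_1,\Ecal_2$ be the universal sheaves over
$\Mcal(\vec u_1,n_1)\times\Mcal(\vec u_2,n_2)$, and put
\[
\Ebf_\mu=-\chi\big(\Ecal_1,\Ecal_2(-\Dscr_\infty)\big)\otimes\Ocal(\mu)\ .
\]
Its weights at the fixed points are nonzero, so its Euler class is defined and
multiplicative in localized cohomology. Write
$\vec v_{21}=C^{-1}(\vec u_2-\vec u_1)$ and
$\gamma_{21}=\lambda_{\vec u_2}-\lambda_{\vec u_1}$. The Ext operator on $\W$ is
defined by
\begin{multline}\label{eq:Vdef}
\big\langle\V_\mu(\vec x,z)A_1,A_2\big\rangle
=(-1)^{n_2}\,z^{n_2-n_1+\Delta_{\vec u_2}-\Delta_{\vec u_1}}\,
\vec x^{\,\vec v_{21}}\\
\times\int_{\Mcal(\vec u_1,n_1)\times\Mcal(\vec u_2,n_2)}
\eu(\Ebf_\mu)\cup(A_1\times A_2)\ ,
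\end{multline}
where $\vec x^{\,\vec v}=\prod_ix_i^{v_i}$. For $n_1=n_2=0$ the Euler class is
the \emph{edge factor}
\[
\ell_{\vec v_{21}}(\mu)=\eu\Big(-\chi\big(\Ocal,
\Rcal^{\vec u_2-\vec u_1}(-\Dscr_\infty)\big)\otimes\Ocal(\mu)\Big)\in\F\ .
\]
This is the constant written in \cite{PSS} as a product
$\prod_l\ell^{(l)}_{\vec v_{21}}$ over the exceptional curves.

\subsection{Vertex operators and primary fields}

Let $e^\gamma$ be the translation $[\lambda]\mapsto[\lambda+\gamma]$, and define
\begin{equation}\label{eq:Vbar}
\bar\V_\mu(\vec v_{21},\vec x,z)=\vec x^{\,\vec v_{21}}\,
\ell_{\vec v_{21}}(\mu)\ \V^{\gamma_{21}}_{1,-1}(z)\ e^{\gamma_{21}}\,
z^{\frac12\langle\gamma_{21},\gamma_{21}\rangle+\qf_0^{\gamma_{21}}}\ .
\end{equation}

\begin{theorem}\label{thm:main}
Under the decomposition $\glh=\hf\oplus\slh$,
\[
\V_\mu(\vec x,z)=
\V_{-\frac{\mu}{\kappa},\,\frac{\mu+\ve_1+\ve_2}{\kappa}}(z)\otimes
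\sum_{j_1,j_2=0}^{k-1}\ \sum_{\vec u_1\in\Uf_{j_1},\,\vec u_2\in\Uf_{j_2}}
\bar\V_\mu(\vec v_{21},\vec x,z)\big|_{\W_{\vec u_1}}\ .
\]
For all $n\in\Z$,
\[
\big[L_n^{\slh},\bar\V_\mu(\vec v_{21},\vec x,z)\big]
=z^n\big(z\,\partial_z+\tfrac n2\,\vec v_{21}\cdot C\vec v_{21}\big)\,
\bar\V_\mu(\vec v_{21},\vec x,z)\ .
\]
\end{theorem}

\begin{proof}
Fix $\vec u_1,\vec u_2$. Put $\gamma=\gamma_{21}$,
$\Delta=\frac12\langle\gamma,\gamma\rangle=\frac12\vec v_{21}\cdot C\vec v_{21}$
and $L=\Rcal^{\vec u_2-\vec u_1}\otimes\Ocal(\mu)$.

\emph{Factorization.} By \eqref{eq:moduli},
$\Ecal_i=(\Ocal-\Ocal_{Z_i})\otimes\Rcal^{\vec u_i}$ in K-theory. The subschemes
$Z_i$ lie in $X_k$, where $\Ocal(-\Dscr_\infty)$ is equivariantly trivial.
Expanding and comparing with \eqref{eq:EL} gives
\[
\Ebf_\mu=-\chi\big(\Ocal,L(-\Dscr_\infty)\big)+E_L\ ,\qquad\text{so}\qquad
\eu(\Ebf_\mu)=\ell_{\vec v_{21}}(\mu)\,c_{n_1+n_2}(E_L)\ .
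\]
By \eqref{eq:W} and \eqref{eq:Vdef}, the block $\W_{\vec u_1}\to\W_{\vec u_2}$
of $\V_\mu(\vec x,z)$ is therefore
\[
\vec x^{\,\vec v_{21}}\,\ell_{\vec v_{21}}(\mu)\ W_{X_k}(L,z)\ e^{\gamma}\,
z^{\Delta_{\vec u_2}-\Delta_{\vec u_1}}\ .
\]
On $X_k$ we have $c_1(L)=\mu-\gamma$ and
$c_1(L)-c_1(K_{X_k})=\mu+\ve_1+\ve_2-\gamma$. Since $\langle1,\gamma\rangle=0$,
Theorem \ref{thm:CO} reads
\[
W_{X_k}(L,z)=\V_{-\frac{\mu}{\kappa},\,\frac{\mu+\ve_1+\ve_2}{\kappa}}(z)
\otimes\V^\gamma_{1,-1}(z)\ .
\]
Finally
\begin{equation}\label{eq:zero}
\Delta_{\vec u_2}-\Delta_{\vec u_1}
=\Delta+\langle\gamma,\lambda_{\vec u_1}\rangle\ ,
\end{equation}
which is the exponent of the last factor of \eqref{eq:Vbar} on $\W_{\vec u_1}$.
This proves the first formula.

\emph{Primary field property.} Write $Y=\bar\V_\mu(\vec v_{21},\vec x,z)$. From
(N1) and \eqref{eq:Vbar},
\[
[\qf_m^\eta,Y]=\langle\eta,\gamma\rangle\,z^m\,Y\qquad\text{for all }m\in\Z\ .
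\]
Apply the Leibniz rule to \eqref{eq:Ln} and use
$\sum_a\langle\eta_a,\gamma\rangle\,\eta_a=\gamma$. This gives
$[L_n^{\slh},Y]=z^n\,\Sigma_n$, where
\[
\Sigma_n=\sum_{m\in\Z}z^{-m}\big(\vartheta(n-2m)\,\qf_m^\gamma\,Y
+\vartheta(2m-n)\,Y\,\qf_m^\gamma\big)\ .
\]
Each matrix element of this sum has finitely many nonzero terms.
Differentiating \eqref{eq:Vbar} shows that $\Sigma_0=z\,\partial_zY$, because
$\frac12(\qf_0^\gamma Y+Y\qf_0^\gamma)=Y(\Delta+\qf_0^\gamma)$. The sums
$\Sigma_{n+1}$ and $\Sigma_n$ differ only in the term $m=\lceil n/2\rceil$, and
\[
\Sigma_{n+1}-\Sigma_n=\tfrac12\,z^{-m}\,[\qf_m^\gamma,Y]=\Delta\,Y\ .
\]
Hence $\Sigma_n=(z\,\partial_z+n\Delta)\,Y$ for all $n\in\Z$.
\end{proof}

\begin{remark}
Two points are needed to compare with the statement in \cite{PSS}. That
statement carries an extra factor
$z^{\Delta_{\vec u_2}-\Delta_{\vec u_1}}
\exp(\log z\ \mathfrak c-\gamma_{21})\exp(\gamma_{21})$. By its definition
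there, it acts on $\W_{\vec u_1}$ as $z$ raised to the difference of the two
sides of \eqref{eq:zero}, so it is the identity.

Also, our sign $(-1)^m$ in $\pf_{-m}(\eta)$ is not written in \cite{PSS}. It is
needed for the formula as printed, as the case $(n_1,n_2)=(0,1)$ shows. It
amounts to conjugating the Heisenberg operators by $(-1)^n$. Without it, $z$
must be replaced by $-z$ inside the bosonic exponentials.
\end{remark}

\begin{remark}
The proof did not need the weights of the edge factor, but they are easily
listed. Suppose $\vec u_2-\vec u_1\in\Uf_j$, and let $\Rcal_j$ be the line
bundle with $\lambda_{\vec u}=\omega_j$. Then $\Rcal_j(-\Dscr_\infty)$ has no
cohomology \cite[Section 4.5 and Appendix A]{BPSS}, and the class
$\Rcal_j-\Rcal^{\vec u_2-\vec u_1}$ is supported on the exceptional curves. By
K-theoretic localization,
$\ell_{\vec v_{21}}(\mu)=\prod_w(\mu+w)^{N_w}$, where
\[
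\sum_wN_w\,e^w=\sum_{i=1}^k
\frac{e^{-\omega_j|_{p_i}}-e^{-\gamma_{21}|_{p_i}}}
{\big(1-e^{-\ve_1^{(i)}}\big)\big(1-e^{-\ve_2^{(i)}}\big)}\ .
\]
Here $\lambda_{\vec u}|_{p_i}=v_i\,\ve_1^{(i)}+v_{i-1}\,\ve_2^{(i)}$, with
$v_0=v_k=0$.
\end{remark}

\section{$\Ncal=2$ gauge theories on $X_k$}\label{sec:gauge}

We finish by deriving the AGT relations. On $H^*(\Mcal(\vec u,n))$ the operator
$L_0=\sum_{m>0}\pf_{-m}\pf_m+L_0^{\slh}$ acts as $n+\Delta_{\vec u}$, and
$h_i=\qf_0^{\gamma_i}$ acts as $u_i$.

\subsection{Pure gauge theory}

Let $G_j=\sum_{\vec u\in\Uf_j}\sum_n[\Mcal(\vec u,n)]$ be the Gaiotto state. Its
weighted norm
\[
\Zcal_j=\sum_{\vec u\in\Uf_j}\ \sum_n\qsf^{n+\Delta_{\vec u}}\,
\vec\xi^{\ \vec v}\,(-1)^n\big\langle[\Mcal(\vec u,n)],[\Mcal(\vec u,n)]
\big\rangle
\]
is the instanton partition function, since the last two factors multiply to
$\int_{\Mcal(\vec u,n)}1$.

\begin{corollary}
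The state $G_j$ is a Whittaker vector: for $m>0$ one has $\qf_m^\eta\,G_j=0$ and
$\pf_m\,G_j=-\delta_{m,1}\,\kappa^{-1}G_j$. Moreover
\[
\Zcal_j=\exp\Big(\frac{\qsf}{k\,\ve_1\ve_2}\Big)
\sum_{\vec u\in\Uf_j}\qsf^{\Delta_{\vec u}}\,\vec\xi^{\ \vec v}\ .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:CO} with $L=\Ocal(\mu)$ to $\vac$, and take the
coefficient of $\mu^nz^n$. This gives
$[X_k^{[n]}]=\frac1{n!}(-\pf_{-1}/\kappa)^n\vac$. Both claims now follow from
(N1).
\end{proof}

\subsection{Quiver gauge theories}

Consider a quiver with vertices $0,\dots,r$ and fix charges
$\vec u_0,\dots,\vec u_r$. To each arrow attach a mass and the class $\Ebf$ of
that mass, taking its source as the first sheaf and its target as the second.
This sector contributes
\[
\Zcal=\sum_{n_0,\dots,n_r}\ \prod_{\upsilon=0}^r
\qsf_\upsilon^{n_\upsilon+\Delta_{\vec u_\upsilon}}\,
\vec\xi_\upsilon^{\ \vec v_\upsilon}
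\int_{\prod_\upsilon\Mcal(\vec u_\upsilon,n_\upsilon)}\
\prod_{\text{arrows}}\eu(\Ebf)\ .
\]
There are two cases.
\begin{itemize}
\item Type $\widehat A_r$ has an arrow $\upsilon+1\to\upsilon$ of mass
$\mu_\upsilon$ for each $\upsilon\in\Z/(r+1)$.
\item Type $A_r$ has an arrow $\upsilon\to\upsilon-1$ of mass $\mu_\upsilon$ for
$0\leq\upsilon\leq r+1$. The extra vertices $-1$ and $r+1$ carry the point
$\Mcal(\vec0,0)$, so the end arrows describe antifundamental and fundamental
matter.
\end{itemize}
The superconformal partition functions are sums of $\Zcal$ over the charges
allowed by the holonomies and the conformal constraints. It is therefore enough
to treat one sector. Let $\Pi_\upsilon$ be the projection onto
$\W_{\vec u_\upsilon}$, and let $\vac$ also denote the unit of
$H^*(\Mcal(\vec0,0))$. Let $\Zcal_{\C^2}$ be the series defined in the same way
from the Hilbert schemes of $\C^2$. Products of vectors are taken componentwise,
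and operators are ordered with $\upsilon$ increasing from left to right.

\begin{corollary}
In type $\widehat A_r$,
\[
\Zcal=\Tr_\W\ \qsf^{L_0}\,\vec\xi^{\ C^{-1}\vec h}\,
\prod_{\upsilon=0}^r\Pi_\upsilon\,\V_{\mu_\upsilon}(\vec x_\upsilon,z_\upsilon)\ ,
\]
where $\qsf=\qsf_0\cdots\qsf_r$, $\vec\xi=\vec\xi_0\cdots\vec\xi_r$,
$z_\upsilon=z_0\,\qsf_1\cdots\qsf_\upsilon$ and
$\vec x_\upsilon=\vec x_0\,\vec\xi_1\cdots\vec\xi_\upsilon$. In type $A_r$,
\[
\Zcal=\Big\langle\vac\,,\,\V_{\mu_0}(\vec x_0,z_0)\prod_{\upsilon=1}^{r+1}
\Pi_{\upsilon-1}\,\V_{\mu_\upsilon}(\vec x_\upsilon,z_\upsilon)\vac\Big\rangle\ ,
\]
where $z_\upsilon=z_0\,\qsf_0\cdots\qsf_{\upsilon-1}$ and
$\vec x_\upsilon=\vec x_0\,\vec\xi_0\cdots\vec\xi_{\upsilon-1}$. Each expression
is the corresponding conformal block of the $\slh$ primary fields $\bar\V$,
multiplied by $\Zcal_{\C^2}^{1/k}\prod_{n\geq1}(1-\qsf^n)^{\frac1k-1}$ in type
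$\widehat A_r$ and by $\Zcal_{\C^2}^{1/k}$ in type $A_r$.
\end{corollary}

\begin{proof}
Put $K_\upsilon=\qsf_\upsilon^{L_0}\,\vec\xi_\upsilon^{\ C^{-1}\vec h}$. In the
fixed point basis, $\Zcal$ is the trace, respectively the vacuum matrix element,
of the product of one factor $K_\upsilon\Pi_\upsilon$ for each vertex and one
factor $\V_{\mu_\upsilon}(\vec1,1)$ for each arrow. By \eqref{eq:Vdef},
$K_\upsilon\V_\mu(\vec x,z)
=\V_\mu(\vec\xi_\upsilon\vec x,\qsf_\upsilon z)K_\upsilon$. Move the
$K_\upsilon$ to the right, except for $K_0$ in the trace, and use cyclicity or
$K_\upsilon\vac=\vac$. This gives the two formulas for $z_0=1$ and
$\vec x_0=\vec1$. Only terms of total degree and charge zero contribute, so
$z_0$ and $\vec x_0$ are arbitrary.

Theorem \ref{thm:main} splits each formula into an $\slh$ factor and an $\hf$
factor. Put
$\nu_{\upsilon\upsilon'}
=\mu_{\upsilon'}(\mu_\upsilon+\ve_1+\ve_2)/(k\,\ve_1\ve_2)$. Normal ordering
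shows that the $\hf$ factor in type $A_r$ is
$\prod_{\upsilon<\upsilon'}
(1-z_{\upsilon'}/z_\upsilon)^{-\nu_{\upsilon\upsilon'}}$. In type
$\widehat A_r$, move the creation operators repeatedly around the trace, as in
\cite[Section 2.2]{CO}. The $\hf$ factor is then the same product times
\[
\prod_{n\geq1}\Big((1-\qsf^n)^{-1}\prod_{\upsilon,\upsilon'}
(1-\qsf^nz_{\upsilon'}/z_\upsilon)^{-\nu_{\upsilon\upsilon'}}\Big)\ .
\]
By Theorem \ref{thm:CO}, these expressions at $k=1$ equal $\Zcal_{\C^2}$. Since
$\nu_{\upsilon\upsilon'}$ is proportional to $1/k$, the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} L.~F.~Alday, D.~Gaiotto and Y.~Tachikawa, \emph{Liouville
correlation functions from four-dimensional gauge theories}, Lett. Math. Phys.
\textbf{91} (2010), 167--197.

\bibitem{BPSS} U.~Bruzzo, M.~Pedrini, F.~Sala and R.~J.~Szabo, \emph{Framed
sheaves on root stacks and supersymmetric gauge theories on ALE spaces},
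Adv. Math. \textbf{288} (2016), 1175--1308; arXiv:1312.5554.

\bibitem{CNO} E.~Carlsson, N.~Nekrasov and A.~Okounkov, \emph{Five dimensional
gauge theories and vertex operators}, Mosc. Math. J. \textbf{14} (2014), 39--61;
arXiv:1308.2465.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators},
Duke Math. J. \textbf{161} (2012), 1797--1815; arXiv:0801.2565.

\bibitem{FK} I.~B.~Frenkel and V.~G.~Kac, \emph{Basic representations of affine
Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980),
23--66.

\bibitem{Gro} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert
scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem{KMZ} S.~Kanno, Y.~Matsuo and H.~Zhang, \emph{Extended conformal
symmetry and recursion formulae for Nekrasov partition function}, J. High Energy
Phys. \textbf{08} (2013), 028.

\bibitem{Lehn} M.~Lehn, \emph{Chern classes of tautological sheaves on Hilbert
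schemes of points on surfaces}, Invent. Math. \textbf{136} (1999), 157--207.

\bibitem{NakJ} H.~Nakajima, \emph{Jack polynomials and Hilbert schemes of points
on surfaces}, arXiv:alg-geom/9610021.

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on
surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{Nak2} H.~Nakajima, \emph{More lectures on Hilbert schemes of points on
surfaces}, Adv. Stud. Pure Math. \textbf{69} (2016), 173--205; arXiv:1401.6782.

\bibitem{Neg} A.~Negu\c{t}, \emph{Exts and the AGT relations}, Lett. Math. Phys.
\textbf{106} (2016), 1265--1316; arXiv:1510.05482.

\bibitem{OP} D.~Oprea and R.~Pandharipande, \emph{Quot schemes of curves and
surfaces: virtual classes, integrals, Euler characteristics}, Geom. Topol.
\textbf{25} (2021), 3425--3505; arXiv:1903.08787.

\bibitem{PSS} M.~Pedrini, F.~Sala and R.~J.~Szabo, \emph{AGT relations for
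abelian quiver gauge theories on ALE spaces}, J. Geom. Phys. \textbf{103}
(2016), 43--89; arXiv:1405.6992.

\end{thebibliography}

\end{document}
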